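# Sharp sample complexity of common support recovery with at most k measurements per sample

Claude

*Autonomous unpublished manuscript*

## 1. Problem, prior work and results

Let $S\subset[d]$ be an unknown set of known size $k$. The independent vectors $X_1,\dots,X_n\in\mathbb R^d$ vanish outside $S$ and have i.i.d. $N(0,1)$ entries on $S$. Each is observed through its own known $m\times d$ matrix with i.i.d. $N(0,1/m)$ entries, in Gaussian noise of variance $\sigma^2\ge0$. Multiplying by $\sqrt m$, we write the model as
$$Y_i=\Phi_iX_i+\sqrt s\,W_i,\qquad s=m\sigma^2,$$
where $\Phi_i$ and $W_i$ have i.i.d. $N(0,1)$ entries. Let $\phi_{ij}$ be the $j$th column of $\Phi_i$, and put
$$K=k+m\sigma^2 .$$
Let $n^*$ be the least $n$ for which some estimator recovers every $S$ with error probability at most $\delta$. We assume $1\le m\le k<d$ throughout. (If $m>k$ and $\sigma=0$, one sample suffices: almost surely only one set of $k$ columns has $Y_1$ in its span.)

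### Best previous results

For $\sigma=0$ and $\delta=1/3$, the main theorem of Ramesh, Murthy and Tyagi [1] is
$$n^*\asymp \frac{k^2}{m^2}\log\big(k(d-k)\big)\qquad\text{for }(\log k)^2\le m<k/2 .$$
They conjecture that the condition $m\ge(\log k)^2$ is unnecessary [1, Remark 2]. Under that condition they also give the upper bound $O((K/m)^2\log(d/\delta))$. They leave open whether its dependence on $\sigma$ and $\delta$ is tight.

Their follow-up [2] extends the upper bound to deterministic signals when $m\ge2\log(d/\delta)$. It leaves open the range where $m/k$ is close to 1, for which it quotes the lower bound $\Omega((k/m)\log(d/k))$ of [3]. I know of no result that closes these gaps or identifies a leading constant for growing $k$.

### New results

The first theorem gives the order of $n^*$ for all parameters.

**Theorem 1.** For all $1\le m\le k<d$, $\sigma\ge0$ and $0<\delta\le1/3$, up to absolute constants,
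$$n^*\asymp\frac{K^2}{m^2}\left[\log\frac dk+\frac{\log(k/\delta)}{\Lambda}\right],\qquad \Lambda=\log\frac{eK}{K-m+1}.$$

For $m\le K/2$ this is $(K/m)^2\log(d/\delta)$. That proves the conjecture of [1] and settles the dependence on $\sigma$ and $\delta$. Near $m=k$ the rate changes. For example, if $m=k$, $d=2k$, $\sigma=0$ and $\delta=1/3$, a bounded number of samples suffices.

The second theorem gives the exact constant. Along a sequence of parameters, call $N$ a *sharp threshold* if, for every $\varepsilon>0$, the minimax error probability tends to 0 for $n\ge(1+\varepsilon)N$ and to 1 for $n\le(1-\varepsilon)N$. Define
$$h(t)=\tfrac12(t-1-\log t),\qquad J(\alpha)=\tfrac12\big[\alpha+(1-\alpha)\log(1-\alpha)\big],\qquad J(1)=\tfrac12 .$$
For $z\ge0$, let $t_-(z)\le1\le t_+(z)$ be the solutions of $h(t)=z$.

**Theorem 2.** In each case below $N$ is a sharp threshold. In particular, $n^*\sim N$ for every fixed $\delta\in(0,1)$.

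**(a)** If $m/K\to0$ and $d\to\infty$, with any noise level, then
$$N=\frac{4K^2}{m(m+1)}\Big(\sqrt{\log k}+\sqrt{\log(d-k)}\Big)^2 .$$

**(b)** If $\sigma=0$, $k\to\infty$ and $m/k\to\alpha\in(0,1)$, then
$$N=\max\Big\{\frac{\log(d/k)}{J(\alpha)},\,N_{\rm loc}\Big\},$$
where $N_{\rm loc}$ is the unique solution of
$$t_-\Big(\frac{\log k}{N_{\rm loc}}\Big)=(1-\alpha)\,t_+\Big(\frac{\log(d-k)}{N_{\rm loc}}\Big).$$

**(c)** If $\sigma=0$, $k\to\infty$ and $m/k\to1$, then
$$N=2\max\Big\{\log\frac dk,\ \frac{\log k}{\log(k/(k-m+1))}\Big\},$$
provided this tends to infinity.

In the noiseless model of [1], every sequence with $k\to\infty$ and $n^*\to\infty$ has a subsequence in one of these three cases.

A linear-time estimator attains the threshold in (a). Define
$$Z_{ij}=\frac{(\phi_{ij}^\top Y_i)^2-|Y_i|^2}{K}-|\phi_{ij}|^2+m,\qquad 
\tau_{ij}=\frac{Z_{ij}}{2K}\,\mathbf 1\{|Y_i|^2\le K\sqrt{mK}\}.$$
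Let $\hat S$ consist of the $k$ indices $j$ with the largest $\sum_i\tau_{ij}$. Computing it takes $O(nmd)$ operations.

**Theorem 3.** Let the entries of $X_i$ on $S$ be any independent, centred, variance-one variables with subgaussian norm at most a fixed constant. For every $\varepsilon>0$ there is $\rho_0>0$ such that, if $m/K\le\rho_0$, then $\Pr(\hat S\ne S)\le\delta$ whenever
$$n\ge(1+\varepsilon)\frac{4K^2}{m(m+1)}\Big(\sqrt{\log\tfrac{2k}\delta}+\sqrt{\log\tfrac{2(d-k)}\delta}\Big)^2 .$$

If $m/K>\rho_0$, one can add Gaussian noise to raise $K$ to $m/\rho_0$. So $O((K/m)^2\log(d/\delta))$ samples suffice in linear time for every $1\le m\le k$.

**Limitations.** The decoders for Theorem 1 and Theorem 2(b,c) use exhaustive search. For bounded $K$, and for $\sigma>0$ with $m\asymp K$, I determine only the order of $n^*$.

**Credit for methods.** Chernoff and Fano bounds for joint support recovery appear in [4], and single-swap alternatives are used in [1]. The expression $\sqrt{\log k}+\sqrt{\log(d-k)}$ is familiar from the Gaussian sequence model [5]. Lemma 7 follows the information-density method of [6]. Using different tests for near and far supports follows work on group testing [7]. The smooth-maximum form of Lindeberg's method is from [8].

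## 2. Notation and standard facts

The letters $c,C$ denote positive constants, and "w.h.p." means with probability tending to 1. We drop the index $i$ when discussing one sample. For $R\subset[d]$ put $A_R=\Phi_R\Phi_R^\top+sI$. Let $\mathcal N(y;A)$ be the centred Gaussian density with covariance $A$. The log-likelihood of $R$ is
$$L(R)=\sum_i\log\mathcal N(Y_i;A_{i,R}).$$
Maximum likelihood minimizes the error under the uniform prior on $S$. So the minimax error tends to 1 if w.h.p. some $k$-set $R$ has $L(R)>L(S)$.

For a $k$-set $R$ write $T=R\cap S$, $U=S\setminus R$ and $V=R\setminus S$. Its *distance* from $S$ is $\ell=|U|=|V|$. For real $1\le \ell\le k$, the number of $k$-sets at distance at most $\ell$ is at most
$$\exp\big(\ell\,[\,2\log(ek/\ell)+\log(d/k)\,]\big).\tag{1}$$
Put $\nu=k-m+1$. We use the following standard facts, in which $\Gamma$ is an $m\times b$ standard Gaussian matrix.

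* **(F1)** $\Pr(\chi_b^2\ge bt)\le e^{-bh(t)}$ for $t\ge1$, and $\Pr(\chi_b^2\le bt)\le e^{-bh(t)}\le(et)^{b/2}$ for $t\le1$. For fixed $t$, the exponent $h(t)$ is exact as $b\to\infty$ (Cramér). Also $\log b-2/b\le\mathbb E\log\chi^2_b\le\log b$.
* **(F2)** Let $b\ge m$. For a unit vector $a$, $1/(a^\top(\Gamma\Gamma^\top)^{-1}a)\sim\chi^2_{b-m+1}$. Moreover, $\det\Gamma\Gamma^\top$ is a product of independent $\chi_j^2$ variables, $b-m<j\le b$.
* **(F3)** With probability at least $1-2e^{-t^2/2}$, the square roots of all eigenvalues of $\Gamma\Gamma^\top$ lie within $\sqrt m+t$ of $\sqrt b$ [9].

For a unit vector $a$ we have $1/(a^\top A^{-1}a)=\min\{w^\top Aw:w^\top a=1\}$. Hence (F2) gives, for $b\ge m-1$ and with $\chi_0^2=0$,
$$a^\top(\Gamma\Gamma^\top+sI)^{-1}a\le 1/(\chi^2_{b-m+1}+s).\tag{2}$$

**Lemma 4.** Let $\Psi$ be an $m\times r$ standard Gaussian matrix independent of $\Gamma$, and let $p=b-m+1\ge1$. For $0<\zeta<1$,
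$$\Pr\Big(\big\|\tfrac pm\Psi^\top(\Gamma\Gamma^\top)^{-1}\Psi-I\big\|>\zeta\Big)\le4\cdot9^r e^{-c\zeta^2\min(m,p)}.$$

*Proof.* By (F2), the quadratic form of $\Psi^\top(\Gamma\Gamma^\top)^{-1}\Psi$ at a fixed unit vector has law $\chi_m^2/\chi_p^2$. Apply (F1) on a $1/4$-net of the sphere with at most $9^r$ points. The norm of a symmetric matrix is at most twice its largest absolute quadratic form on this net. ∎

## 3. Proof of Theorem 1

### 3.1 Upper bound

For $R$ at distance $\ell$, put $\bar A=(A_S+A_R)/2$. The Bhattacharyya coefficient of the two one-sample laws is
$$b_\ell=\mathbb E\,\frac{(\det A_S\det A_R)^{1/4}}{(\det\bar A)^{1/2}}.\tag{3}$$
The integrand is at most 1. Markov's inequality gives $\Pr(L(R)\ge L(S))\le b_\ell^n$.

**Lemma 5.** With $\Lambda_\ell=\log\frac{eK}{K-m+\ell}$, we have $b_\ell\le\exp(-c\,\ell\,(m/K)^2\Lambda_\ell)$.

*Proof. Step 1: the bound without the factor $\Lambda_\ell$.* Put $\Delta=(A_S-A_R)/2$ and $E=\bar A^{-1/2}\Delta\bar A^{-1/2}$. The integrand in (3) equals
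$$\det(I-E^2)^{1/4}\le\exp\big(-\|\Delta\|_F^2/(4\|\bar A\|^2)\big).$$
By (F3), $\|\bar A\|\le s+\|\Phi_{S\cup R}\|^2\le CK$ except with probability $2e^{-3m}$.

The matrices $\Gamma=(\Phi_U+\Phi_V)/\sqrt2$ and $\Gamma'=(\Phi_U-\Phi_V)/\sqrt2$ are independent and standard Gaussian, and $\Delta=(\Gamma\Gamma'^\top+\Gamma'\Gamma^\top)/2$. Condition on $\Gamma$ and rotate $\mathbb R^m$ so that its rows $\gamma_a$ are orthogonal. The entries $\Delta_{ab}$, $a\le b$, are then independent centred Gaussians. Their variances are $|\gamma_a|^2$ for $a=b$ and $(|\gamma_a|^2+|\gamma_b|^2)/4$ otherwise. Therefore
$$\|\Delta\|_F^2\ge\tfrac12\sum_a|\gamma_a|^2\sum_b\xi_{ab}^2=\tfrac12\|\Gamma\|_F^2\,\Xi,$$
where $(\xi_{ab})$ is symmetric with independent $N(0,1)$ entries for $a\le b$, and $\Xi$ is a convex combination of $\chi_m^2$ variables.

By Jensen's inequality, $\mathbb Ee^{-\lambda\Xi}\le(1+2\lambda)^{-m/2}$ for $\lambda\ge0$. So $\Xi$ obeys the lower-tail bound of (F1) with $b=m$. Also $\|\Gamma\|_F^2\sim\chi^2_{m\ell}$. Taking $t=e^{-7}$ in both bounds gives $\|\Delta\|_F^2\ge c\ell m^2$ except with probability $2e^{-3m}$.

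Since $4e^{-3m}\le e^{-m}$, we obtain
$$1-b_\ell\ge(1-e^{-m})(1-e^{-y}),\qquad y=c\ell m^2/K^2\le m.$$
If $y\ge2$, then $b_\ell\le2e^{-y}\le e^{-y/2}$. If $y<2$, then $1-b_\ell\ge cy$. In both cases $b_\ell\le e^{-cy}$.

*Step 2: the factor $\Lambda_\ell$.* By Step 1 we may assume that $\theta=(K-m+\ell)/K$ is smaller than any chosen absolute constant. Note that $s$, $\ell$ and $k-m$ are all at most $\theta K$.

Put $p=\lceil\theta^{1/4}K\rceil$ and keep only $m'=k-\ell-p+1$ of the measurements. Then $K/2\le m'\le m$, and discarding data can only increase $b_\ell$. All matrices below have $m'$ rows. Put
$$B=\Phi_T\Phi_T^\top,\qquad \Psi=\Phi_{U\cup V},\qquad q'=m'/p\asymp\theta^{-1/4}.$$
Apply (F3) with $t=p/(8\sqrt K)$ and Lemma 4 with $\zeta=1/2$. Except with probability $e^{-c\ell/\sqrt\theta}$,
$$\lambda_{\min}(B)\ge p^2/(64K)\ge s,\qquad \tfrac12q'I\preceq\Psi^\top B^{-1}\Psi\preceq2q'I.$$
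On this event $B\preceq A_T\preceq2B$. So $G=\Psi^\top A_T^{-1}\Psi$ has spectrum in $[q'/4,2q']$, and the integrand in (3) is
$$\frac{[\det(I+G_{UU})\det(I+G_{VV})]^{1/4}}{\det(I+G/2)^{1/2}}\le\frac{(1+2q')^{\ell/2}}{(1+q'/8)^\ell}\le\theta^{\ell/10}.$$
Thus $b_\ell\le\theta^{\ell/10}+e^{-c\ell/\sqrt\theta}\le\theta^{\ell/20}$. This suffices because $\Lambda_\ell=\log(e/\theta)$. ∎

We need three elementary inequalities:
$$\Lambda_\ell\ge0.3,\qquad \Lambda\le4\ell\Lambda_\ell,\qquad \frac{\log(ek/\ell)}{\Lambda_\ell}\le\frac{4\log(ek)}{\Lambda}.$$
The first holds because $K-m+\ell\le2K$. The second follows from $\Lambda\le\Lambda_\ell+\log\ell$. For the third, note that $1\le\Lambda\le\log(em)\le\log(ek)$. If $\ell\le K-m+1$, then $\Lambda_\ell\ge\Lambda-\log2\ge0.3\Lambda$. Otherwise $\Lambda_\ell\ge\log(ek/\ell)-\log2\ge0.3\log(ek/\ell)$.

Now let $n(m/K)^2\ge C[\log(d/k)+\log(k/\delta)/\Lambda]$ with $C$ large. Then, for every $\ell$,
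$$c\,n(m/K)^2\ell\Lambda_\ell\ge\ell\,[\,2\log(ek/\ell)+\log(d/k)\,]+\ell+\log(1/\delta).$$
By (1) and Lemma 5, maximum likelihood errs with probability at most $\delta\sum_{\ell\ge1}e^{-\ell}\le\delta$.

### 3.2 Lower bound

For $v\notin S$ put $w=\phi_v^\top A_S^{-1}\phi_v$ and
$$D=\mathbb E\Big[\log(1+w)-\frac w{1+w}\Big].$$
We first show that
$$D\le C(m/K)^2\Lambda.\tag{4}$$
By (2), $w\le\chi_m^2/(\chi_\nu^2+s)$ with independent chi-square variables. If $K\ge20m$, then either $s\ge K/2$ or $\nu\ge\max(10,0.45K)$. In both cases $D\le\mathbb Ew^2\le Cm^2/K^2$. If $K<20m$, use
$$w\le\frac m{\nu+s}\cdot\frac{\chi_m^2}m\max\Big(1,\frac\nu{\chi_\nu^2}\Big).$$
This gives $D\le\mathbb E\log(1+w)\le\log(1+\frac m{\nu+s})+C\le C'\Lambda$, which proves (4).

Suppose $n$ samples achieve error at most $\delta$. We use three families of alternatives.

*Two supports.* Take $R$ at distance 1. Concavity of $\log\det$ at $A_{S\cup R}$ gives
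$$\mathbb E\log\det\bar A\le\mathbb E\log\det A_{S\cup R}-\mathbb E\frac w{1+w}=\mathbb E\log\det A_S+D.$$
Jensen's inequality in (3) now gives $b_1\ge e^{-D/2}$. The total variation distance between the two $n$-sample laws lies between $1-2\delta$ and $(1-b_1^{2n})^{1/2}$. Hence
$$nD\ge-\log(4\delta(1-\delta))\ge c\log(1/\delta).$$

*The $k$-subsets of $[k+1]$.* Each has one-sample Kullback–Leibler divergence $D/2$ from the model with support $[k+1]$. Fano's inequality gives $nD/2\ge\frac23\log(k+1)-\log2$. Together with the previous bound and (4), this yields
$$n(m/K)^2\ge c\log(k/\delta)/\Lambda\ge c.\tag{5}$$

*All supports.* Put
$$D'=\mathbb E\,\mathrm{KL}\big(N(0,A_S)\,\|\,N(0,KI)\big)=\mathbb E\operatorname{tr}h(A_S/K).$$
If $s\ge k$, then $A_S/K\succeq I/2$, so $D'\le\mathbb E\|A_S/K-I\|_F^2=km(m+1)/K^2$. If $s<k$, data processing bounds $D'$ by its value at $s=0$. By (F1) and (F2), that value is at most
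$$\tfrac12\sum_{j=\nu}^k\big[\log(k/j)+2/j\big]\le Cm^2/k.$$
Thus $D'\le Ckm^2/K^2$ in both cases. Fano's inequality gives $nD'\ge\frac23k\log(d/k)-\log2$, so $n(m/K)^2\ge c\log(d/k)-C$. Combining this with (5) proves Theorem 1. ∎

## 4. Proofs of Theorem 3 and Theorem 2(a)

Put
$$\rho=m/K,\qquad \mu=m(m+1),\qquad \kappa=\mu/(2K^2)\asymp\rho^2.$$
One-sample asymptotics in this section are as $\rho\to0$, uniformly in the other parameters. For random quantities, $O(\cdot)$ and $o(\cdot)$ refer to every fixed $L^p$ norm. Note that $\rho\to0$ forces $K\to\infty$.

Write $Q=YY^\top/K-I$, so that $Z_j=\operatorname{tr}[Q(\phi_j\phi_j^\top-I)]$.

**Lemma 6.** Under the assumptions of Theorem 3, both $|Y|^2/K$ and $Z_j$ are $O(m)$, and
$$\mathbb E\|Q\|_F^2=(1+o(1))\mu,\qquad \mathbb EZ_j=\frac\mu K\mathbf 1_{j\in S},\qquad \mathbb EZ_jZ_{j'}=2\mu\,(\mathbf 1_{j=j'}+o(1)).$$

*Proof.* Given $X$, we have $Y\sim N(0,(|X|^2+s)I)$, and $(|X|^2+s)/K=1+o(1)$. A standard Gaussian vector $g$ satisfies $\mathbb E\|gg^\top-I\|_F^2=\mu$. This proves the claims about $Y$ and $Q$. The formula for $\mathbb EZ_j$ follows from $\mathbb E[Q\mid\phi_j]=\mathbf 1_{j\in S}(\phi_j\phi_j^\top-I)/K$.

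Let $Y'$ be $Y$ with the contributions of columns $j$ and $j'$ removed. Then $|Y'|$ and $\phi_j^\top Y'$ are $O(\sqrt{mK})$, whereas $|Y-Y'|$ and $\phi_j^\top(Y-Y')$ are $O(m)=o(\sqrt{mK})$. So $Z_j=O(m)$, and replacing $Y$ by $Y'$ changes $Z_j$ and $Z_{j'}$ by $o(m)$. Given $Y'$, the modified scores are centred, have variance $2\|Y'Y'^\top/K-I\|_F^2$, and are independent if $j\ne j'$. This variance has mean $2\mu(1+o(1))$. ∎

### 4.1 The estimator

We claim that, uniformly in $x\in[0,1]$,
$$\log\mathbb Ee^{x\tau_j}\le\kappa\big(\tfrac{x^2}2+o(1)\big)\quad(j\notin S),\qquad
\log\mathbb Ee^{-x\tau_j}\le\kappa\big(-x+\tfrac{x^2}2+o(1)\big)\quad(j\in S).\tag{6}$$

Let $j\notin S$. On the event $|Y|^2\le K\sqrt{mK}$ we have $\|Q\|/K\le\sqrt\rho$ and $\|Q\|_F^2/K^2\le2\rho$. Since $\phi_j$ is independent of $Y$, the chi-square moment generating function gives
$$\mathbb E[e^{x\tau_j}\mid Y]\le\exp\Big(\frac{x^2\|Q\|_F^2}{4K^2(1-\sqrt\rho)}\Big)\le1+(1+o(1))\frac{x^2\|Q\|_F^2}{4K^2}.$$
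Off that event $\tau_j=0$. Averaging over $Y$ proves the first bound.

Let $j\in S$. By Markov's inequality with the eighth moment, $\Pr(|Y|^2>K\sqrt{mK})=O(\rho^4)$. By Cauchy–Schwarz, truncation changes $\mathbb EZ_j$ by $O(m\rho^2)=o(\mu/K)$. Hence
$$\mathbb E\tau_j=(1+o(1))\kappa,\qquad \mathbb E\tau_j^2\le(1+o(1))\kappa,\qquad \mathbb E\tau_j^4=O(\kappa^2).$$
Moreover $-\tau_j\le\omega:=(\sqrt{mK}+|\phi_j|^2)/(2K)$, and $e^\omega\to1$ in $L^2$. The second bound follows by taking expectations in
$$e^{-x\tau_j}\le1-x\tau_j+\tfrac12x^2\tau_j^2e^\omega.$$

By (6) and Chernoff's inequality, the sum $\sum_i\tau_{ij}$ is at least $xn\kappa$ with probability at most $e^{-n\kappa(x^2/2-o(1))}$ when $j\notin S$. It is at most $xn\kappa$ with probability at most $e^{-n\kappa((1-x)^2/2-o(1))}$ when $j\in S$.

Put $a=\sqrt{2\log(2(d-k)/\delta)}$ and $b=\sqrt{2\log(2k/\delta)}$. The hypothesis of Theorem 3 says $n\kappa\ge(1+\varepsilon)(a+b)^2$. So we can choose $x$ with
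$$x\ge a/\sqrt{n\kappa}+\varepsilon',\qquad 1-x\ge b/\sqrt{n\kappa}+\varepsilon',$$
where $\varepsilon'>0$ depends only on $\varepsilon$. For small $\rho$, the error probability is then at most $(d-k)e^{-a^2/2}+ke^{-b^2/2}=\delta$. This proves Theorem 3. Taking $\delta=1/\log d$ proves achievability in Theorem 2(a).

### 4.2 The converse

For $u\in S$ and $v\notin S$, let $\lambda_{uv}$ be the one-sample log-likelihood ratio of $R=(S\setminus\{u\})\cup\{v\}$ against $S$. We show that w.h.p. $\max_{u,v}\sum_i\lambda_{i,uv}>0$.

*Step 1: expansion of $\lambda_{uv}$.* Put $B=A_{S\setminus\{u\}}$ and $E=KB^{-1}-I$. We claim that $\|E\|=o(1)$. For every fixed $\zeta>0$, (F3) gives $\|E\|\le\zeta$ except with probability $e^{-c_\zeta K}$. Also $K\operatorname{tr}B^{-1}=O(m)$ by (2), because either $s\ge K/2$ or $k-m\ge K/3$. Cauchy–Schwarz on the exceptional event proves the claim.

For $j,j'\in\{u,v\}$ put $q_{jj'}=\phi_j^\top B^{-1}\phi_{j'}$. The rank-one update formulas give $\lambda_{uv}=\psi_v-\psi_u$, where
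$$2\psi_j=\frac{(\phi_j^\top B^{-1}Y)^2}{1+q_{jj}}-\log(1+q_{jj}).$$
The pair $(B,\,Y-X_u\phi_u)$ is independent of $(\phi_u,\phi_v)$. Consequently
$$Kq_{jj'}=\phi_j^\top\phi_{j'}+o(m),\qquad K\phi_j^\top B^{-1}Y=\phi_j^\top Y+o(\sqrt{mK}).$$
Thus $2K\psi_j=Z_j+\operatorname{tr}Q+o(m)$, and
$$\lambda_{uv}=(Z_v-Z_u)/(2K)+o(\rho).\tag{7}$$
We compute the mean separately. The expected log-determinants cancel and $\mathbb Eq_{uu}=\mathbb Eq_{vv}$, so
$$-2\,\mathbb E\lambda_{uv}=\mathbb E\operatorname{tr}[A_R^{-1}(A_S-A_R)]=\mathbb E\frac{q_{vv}^2-q_{uv}^2}{1+q_{vv}}=\frac{m(m+2)-m+o(m^2)}{K^2}.$$
Hence $\mathbb E\lambda_{uv}=-\kappa+o(\kappa)$.

Put $\xi_{uv}=\min(\lambda_{uv},1)$. By (7) and Lemma 6, $\mathbb E|\lambda_{uv}|^3=O(\kappa^{3/2})$. So the first two moments of $\lambda_{uv}-\xi_{uv}$ are $o(\kappa)$, and
$$\begin{gathered}\mathbb E\xi_{uv}=-\kappa+o(\kappa),\qquad \mathbb E|\xi_{uv}|^3=O(\kappa^{3/2}),\\ 
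\mathbb E(\xi_{uv}-\xi_{u'v'})^2=2\kappa(\mathbf 1_{u\ne u'}+\mathbf 1_{v\ne v'})+o(\kappa).\end{gathered}\tag{8}$$
The Gaussian array $\gamma_{uv}=\sqrt\kappa\,(g_v-g_u)-\kappa$, with i.i.d. standard normal $g_j$, also satisfies (8).

*Step 2: comparison with the Gaussian array.* For a random variable $\Xi$, put $w=\mathbb E[|\Xi|^3\max(1,e^\Xi)]$. Then
$$\big|\log\mathbb Ee^\Xi-\mathbb E\Xi-\tfrac12\operatorname{Var}\Xi\big|\le Cw.\tag{9}$$
For small $w$, this follows by Taylor expansion of $\exp$ and $\log$, using $|\mathbb E\Xi|\le w^{1/3}$ and $\mathbb E\Xi^2\le w^{2/3}$. For $w\ge c$, each term on the left is $O(w)$.

Fix $\beta>0$ and let $f(x)=\beta^{-1}\log\sum_{u,v}e^{\beta x_{uv}}$. Write $\langle\cdot\rangle$ for the average over pairs $(u,v)$ with weights proportional to $e^{\beta x_{uv}}$. Then
$$f(x+\xi)-f(x)=\beta^{-1}\log\langle e^{\beta\xi}\rangle.$$
Apply (9) to this average. The variance $\langle\xi^2\rangle-\langle\xi\rangle^2$ is half a weighted average of the squared differences in (8). The expected remainder is $O_\beta(\kappa^{3/2})$, both for $\xi\le1$ and for the Gaussian array. Hence
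$$\mathbb Ef(x+\xi)-\mathbb Ef(x+\gamma)=o(\kappa)\quad\text{uniformly in }x.$$
Replacing the $n$ summands one at a time gives
$$\mathbb Ef\Big(\sum_i\xi_i\Big)=\mathbb Ef\Big(\sum_i\gamma_i\Big)+o(n\kappa).$$
Since $\xi\le1$, we also have $|f(x+\xi)-f(x)|\le e^\beta\langle|\xi|\rangle$. The Efron–Stein inequality therefore gives $\operatorname{Var}f(\sum_i\xi_i)=O_\beta(n\kappa)$.

*Step 3: conclusion.* Put $z=\sqrt{2\log k}+\sqrt{2\log(d-k)}\asymp\sqrt{\log d}$ and $n=\lfloor(1-\varepsilon)N\rfloor$. Then $n\kappa=(1-\varepsilon+o(1))z^2$. The expected maximum of $r$ independent standard normals is at least $\sqrt{2\log r}-C$. Since $f(x)\ge\max_{u,v}x_{uv}$, eventually
$$\mathbb Ef\Big(\sum_i\gamma_i\Big)\ge\sqrt{n\kappa}\,(z-2C)-n\kappa\ge c_\varepsilon\log d,$$
with $c_\varepsilon>0$ independent of $\beta$.

Take $\beta=4/c_\varepsilon$. We have $\max_{u,v}x_{uv}\ge f(x)-2\beta^{-1}\log d$. By Step 2 and Chebyshev's inequality, w.h.p. $\max_{u,v}\sum_i\xi_{i,uv}>0$. Since $\lambda_{uv}\ge\xi_{uv}$, this proves Theorem 2(a). ∎

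## 5. Proof of Theorem 2(b,c)

Now $s=0$, $k\to\infty$ and $m/k\to\alpha\in(0,1]$. Put $q=m/\nu$. In (b), $1+q\to1/(1-\alpha)$. In (c), $q\sim k/\nu\to\infty$.

The minimax error is monotone in $n$, so we take $n=\lceil(1+\varepsilon)N\rceil$ or $n=\lfloor(1-\varepsilon)N\rfloor$. We may pass to subsequences freely.

In (b), the function $n\mapsto t_-(\log k/n)-(1-\alpha)t_+(\log(d-k)/n)$ is continuous and strictly increasing. It is negative for $n\le c_\alpha\log d$ and positive for $n\ge C_\alpha\log d$. So $N_{\rm loc}$ is well defined and $N_{\rm loc}\asymp\log d$. We may assume
$$\frac{\log k}{N_{\rm loc}}\to a,\qquad\frac{\log(d-k)}{N_{\rm loc}}\to b,\qquad a+b>0,\qquad t_-(a)=(1-\alpha)t_+(b).\tag{10}$$
In both (b) and (c), $n\to\infty$.

### 5.1 Far supports

**Lemma 7.** Let $n\to\infty$.

1. If $nJ(\alpha)\le(1-\varepsilon)\log(d/k)$, the minimax error tends to 1.
2. If $nJ(\alpha)\ge(1+\varepsilon)\log(d/k)$ and $\eta>0$ is fixed, then w.h.p. $L(S)>L(R)$ for every $R$ at distance at least $\eta k$.

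*Proof.* By (F1) and (F2), $\log\det A_S$ has variance $O(k)$ and
$$\mathbb E\log\det A_S=m\log k-2kJ(\alpha)+o(k).\tag{11}$$

*Part 1.* Put $L_0=\sum_i\log\mathcal N(Y_i;kI)$. Both $|Y|^2/k$ and $Y^\top A_S^{-1}Y$ have mean $m$ and variance $O(k)$. Hence $(L(S)-L_0)/(nk)\to J(\alpha)$ in probability.

Change measure to the law in which $Y_i\sim N(0,kI)$ is independent of $\Phi_i$. For every $z$, this bounds the average success probability of any estimator by
$$\Pr(L(S)-L_0>z)+e^z\Big/\binom dk.$$
Take $z=nkJ(\alpha)/(1-\varepsilon/2)$ and use $\binom dk\ge(d/k)^k$. Both terms tend to 0.

*Part 2.* For $T\subset S$ with $\ell=k-|T|\ge\eta k$, put
$$\xi_i=|X_{i,S\setminus T}|^2,\qquad C_i=A_{i,T}+\xi_iI,\qquad L_T^*=\sum_i\log\mathcal N(Y_i;C_i).$$
If $R\cap S=T$, then $Y_i\sim N(0,C_i)$ given $(\Phi_{i,R},\xi_i)$. Hence $\mathbb Ee^{L(R)-L_T^*}=1$. There are at most $2^k$ sets $T$, and at most $e^k(d/k)^\ell$ sets $R$ for each. By Markov's inequality, w.h.p. all such $R$ satisfy
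$$L(R)\le L_T^*+\ell\log(d/k)+2k.\tag{12}$$

Next,
$$2(L(S)-L_T^*)=\sum_i\big[\log\det C_i-\log\det A_{i,S}+Y_i^\top C_i^{-1}Y_i-Y_i^\top A_{i,S}^{-1}Y_i\big].$$
For each $T$, the following three estimates fail with probability $O(e^{-k})$. So w.h.p. they hold for all $T$.

* Each of the two sums of quadratic forms has law $\chi^2_{mn}$, and so equals $mn+O(k\sqrt n)$.
* Replacing $C_i$ by $A_{i,T}+\ell I$ changes the sum of log-determinants by $o(nk)$. Indeed, (F1) gives $\mathbb Ee^{\ell h(\xi_i/\ell)/2}\le3$, so $\sum_ih(\xi_i/\ell)\le(3n+2k)/\ell=o(n)$ by Markov's inequality. Since $|\log t|\le C(h(t)+\sqrt{h(t)})$, the change is at most $m\sum_i|\log(\xi_i/\ell)|=o(nk)$.
* The sum $\sum_i\log\det(A_{i,T}+\ell I)$ is within $O(\sqrt{nk/\eta})$ of its mean. This is Gaussian concentration: the gradient of each summand in $\Phi_{i,T}$ has squared norm at most $m/\ell\le1/\eta$.

It remains to bound the mean. Write $\mathrm{MI}$ for mutual information, and label $S$ as $[k]$. The chain-rule terms
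$$\mathrm{MI}(\phi_j;Y\mid\phi_1,\dots,\phi_{j-1})=\mathrm{MI}(\phi_j;Y,\phi_1,\dots,\phi_{j-1})$$
are nondecreasing in $j$, by exchangeability. This gives the second inequality in
$$\begin{aligned}\tfrac12\mathbb E[\log\det(A_T+\ell I)-\log\det A_S]&\ge \mathrm{MI}(\Phi_{S\setminus T};Y\mid\Phi_T)\ge\tfrac\ell k\,\mathrm{MI}(\Phi_S;Y)\\
&\ge\tfrac\ell{2k}\big[m\,\mathbb E\log\chi_k^2-\mathbb E\log\det A_S\big]=\ell J(\alpha)-o(k).\end{aligned}$$
The first inequality holds because Gaussians maximize entropy for a given covariance. The third holds because conditioning on $X$ reduces the entropy of $Y$. The final equality is (11).

Thus w.h.p. $L(S)-L_T^*\ge n\ell J(\alpha)-o(nk)$ for all $T$. With (12), this gives
$$L(S)-L(R)\ge\tfrac\varepsilon{1+\varepsilon}\,\eta\,nkJ(\alpha)-o(nk)>0.\qquad∎$$

### 5.2 An expansion for near supports

For one sample, put $w=A_S^{-1}Y$ and $z_j=\phi_j^\top w$. We express the $z_j$ through standard normal variables $g_j$.

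* For $v\notin S$, put $g_v=z_v/|w|$. These variables are i.i.d. $N(0,1)$. The vector $A_S^{-1/2}Y$ is standard Gaussian and independent of $A_S$, so $|w|^2\sim\chi_m^2/\chi_\nu^2$ by (F2).
* The law of $z_S$ is rotation invariant, as one sees by replacing $(\Phi_S,X_S)$ with $(\Phi_SO^\top,OX_S)$ for orthogonal $O$. Also $|z_S|^2=Y^\top A_S^{-1}Y\sim\chi_m^2$. Take an auxiliary independent $r^2\sim\chi_k^2$ and put $g_S=rz_S/|z_S|$. Its entries are i.i.d. $N(0,1)$.

Fix a small $\zeta>0$. For $R$ at distance $\ell<\nu$, put $G=\Phi_{U\cup V}^\top A_T^{-1}\Phi_{U\cup V}$. Call the sample *good for $R$* if
$$\|G/q-I\|\le\zeta,\qquad\Big|\frac{|w|^2}q-1\Big|\le\zeta,\qquad\Big|\frac{(1+q)|z_S|^2}{q\,r^2}-1\Big|\le\zeta.$$
Note that $q/(1+q)=m/(k+1)$. By Lemma 4 and (F1), there is $c_1=c_1(\zeta,\alpha)>0$ such that
$$\Pr(\text{the sample is not good for }R)\le e^{-c_1\nu}\quad\text{if }\ell\le c_1\nu\text{ and }\nu\text{ is large}.\tag{13}$$

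Define $F(R)=Y^\top A_R^{-1}Y$. Woodbury's formula gives
$$\Phi_U^\top A_T^{-1}Y=(I+G_{UU})z_U,\qquad \Phi_V^\top A_T^{-1}Y=z_V+G_{VU}z_U,$$
and hence
$$F(R)-F(S)=z_U^\top(I+G_{UU})z_U-(z_V+G_{VU}z_U)^\top(I+G_{VV})^{-1}(z_V+G_{VU}z_U).$$
For a good sample, $I+G_{UU}$ and $I+G_{VV}$ have spectra within a factor $1\pm\zeta$ of $1+q$, and $\|G_{VU}\|\le\zeta(1+q)$. Bound the cross term by $2|z_U||z_V|\le(1+q)|z_U|^2+|z_V|^2/(1+q)$. With absolute implied constants, we get
$$F(R)-F(S)=(1+O(\zeta))\,q\sum_{u\in U}g_u^2-(1+O(\zeta))\,\frac q{1+q}\sum_{v\in V}g_v^2.\tag{14}$$
The variables $g_j$ do not depend on $R$. This lets us control all near supports through single coordinates.

### 5.3 Achievability

Let $n=\lceil(1+\varepsilon)N\rceil$. Since $J(\alpha)\le1/2$, we have $\log(d/k)\le n/2$.

*Step 1: single coordinates.* We claim that there are constants $M,\gamma>0$ and numbers $x,y$, with $y\ge1$ and $(1+q)x\ge(1+\gamma)y$, such that w.h.p.
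$$\min_{u\in S}\sum_i\min(g_{iu}^2,M)\ge nx,\qquad\max_{v\notin S}\sum_ig_{iv}^2\le ny.\tag{15}$$
For $x<1$, Chernoff's bound with parameter $(1-x)/(2x)$ gives
$$\Pr\Big(\sum_i\min(g_{iu}^2,M)\le nx\Big)\le\Big[e^{(1-x)/2}\big(\sqrt x+e^{-M(1-x)/(2x)}\big)\Big]^n.\tag{16}$$

In (b), by (10) we can fix $x<t_-(a/(1+\varepsilon))$ and $y>t_+(b/(1+\varepsilon))$ with $x>(1-\alpha)y$. Then $h(x)>a/(1+\varepsilon)$ and $h(y)>b/(1+\varepsilon)$. The bracket in (16) tends to $e^{-h(x)}$ as $M\to\infty$. So (15) follows, for large $M$, from (16), (F1) and union bounds.

In (c), take $M=1$, $x=q^{-1/(1+\varepsilon/2)}$ and $y=2+8(\log d)/n$. The bound (16) is at most $(4\sqrt x)^n=o(1/k)$. Since $h(y)\ge(y-2)/4$, we have $e^{-nh(y)}\le d^{-2}$. Finally, $y=O(\log q)=o(qx)$. This proves the claim.

*Step 2: the decoder.* Put $\ell_0=\eta k$ in (b), with a small constant $\eta$ chosen below. Put $\ell_0=\nu/q^2$ in (c). For $k$-sets $R,R'$ at distance $\ell\ge1$, say that $R$ *beats* $R'$ if either

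* $\ell>\ell_0$ and $L(R)>L(R')$, or
* $\ell\le\ell_0$ and $\sum_i\operatorname{clip}\big(F_i(R')-F_i(R)\big)>0$, where clip is projection onto $[-Mq\ell,Mq\ell]$.

At most one set beats all others. The decoder outputs that set if it exists. We show that w.h.p. $S$ beats every other $R$.

*Step 3: distances $\ell\le\ell_0$.* We may assume $\ell_0\ge1$. Then $\nu/q\to\infty$ in both cases. With $C$ the implied constant in (14), put
$$H_i=(1-C\zeta)\,q\sum_{u\in U}\min(g_{iu}^2,M)-(1+C\zeta)\frac q{1+q}\sum_{v\in V}g_{iv}^2.$$
Since $H_i\le Mq\ell$, equation (14) shows that $\operatorname{clip}(F_i(R)-F_i(S))\ge H_i$ for good samples. For every other sample, the clipped value is at least $H_i-2Mq\ell$.

Choose $\zeta$ small in terms of $\gamma$. Then (15) gives
$$\sum_iH_i\ge\frac{\gamma\,n\ell q}{2(1+q)}.$$
So $S$ beats $R$ if fewer than $fn$ samples are not good for $R$, where $f=\gamma/(4M(1+q))$. By (13) and independence, this fails for a given $R$ with probability at most
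$$2^ne^{-c_1\nu fn}\le e^{-c_2n\nu/q},$$
where $c_2>0$ does not depend on $\eta$ once $\eta$ is small.

In (b), (1) bounds the number of such $R$ by $e^{\eta kn}$ for large $n$, and $\nu/q\asymp k$. A small $\eta$ therefore makes the union bound tend to 0. In (c), the number of such $R$ is at most
$$\exp\big[(\nu/q^2)(O(\log q)+n)\big]=e^{o(n\nu/q)},$$
and the union bound again tends to 0.

*Step 4: distances $\ell>\ell_0$.* Lemma 7 covers $\ell\ge\eta k$. Only the range $\nu/q^2<\ell<\eta k$ in (c) remains. In this range, eventually,
$$\Lambda_\ell\ge\log\frac k{\max(\nu,\ell)}\ge\log\frac1\eta,\qquad\log\frac{ek}\ell\le1+3\Lambda_\ell.$$
The last inequality uses $q\le k/\nu$. By (1) and Lemma 5, for a small fixed $\eta$ the total failure probability in this range is at most
$$\sum_\ell\exp\big(-\ell\,[\,cn\Lambda_\ell-2-6\Lambda_\ell-n/2\,]\big)\le\sum_{\ell\ge1}e^{-n\ell}\to0.$$
This proves achievability.

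### 5.4 The converse

Let $n=\lfloor(1-\varepsilon)N\rfloor$. If $N=\log(d/k)/J(\alpha)$, apply Lemma 7. So assume that the other term in the definition of $N$ is the larger one. We claim that
$$\log d=O(\log k),\qquad n=O(\log k),\qquad\nu=k^{1-o(1)}.\tag{17}$$
In (c), this follows directly from the assumption and $N\to\infty$. In (b), it suffices to show that $a>0$ in (10). If $a=0$, then $b=h(1/(1-\alpha))=J(\alpha)/(1-\alpha)$. This gives $\log(d/k)/(J(\alpha)N_{\rm loc})\to1/(1-\alpha)>1$, contrary to the assumption.

By (13), (17) and a union bound, for every fixed $\zeta$, w.h.p. every sample is good for every $R$ at distance 1.

Next we find a constant $\gamma>0$ and numbers $x,y$, with $y\ge1/2$ and $y\ge(1+\gamma)(1+q)x$, such that w.h.p. some $u\in S$ and $v\notin S$ satisfy
$$\sum_ig_{iu}^2\le nx,\qquad\sum_ig_{iv}^2\ge ny.\tag{18}$$
These sums are independent $\chi_n^2$ variables as $u$ ranges over $S$. The same holds as $v$ ranges outside $S$.

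In (b), by (10) we can fix $x$ and $y$ with
$$t_-\Big(\frac a{1-\varepsilon}\Big)<x<1,\qquad\frac12\le y<t_+\Big(\frac b{1-\varepsilon}\Big),\qquad x<(1-\alpha)y,$$
and with $y>1$ if $b>0$. Cramér's theorem gives $k\Pr(\chi_n^2\le nx)\to\infty$. If $b>0$, it also gives $(d-k)\Pr(\chi_n^2\ge ny)\to\infty$. If $b=0$, then $y<1$, and any fixed $v$ works by the law of large numbers. This proves (18).

In (c), take $y=1/2$ and $x=1/(4(1+q))$. Any fixed $v$ works w.h.p., and
$$\Pr(\chi_n^2\le nx)\ge\Pr(\chi_1^2\le x)^n\ge(c\sqrt x)^n\ge k^{-1+\varepsilon-o(1)}.$$
Again (18) follows.

Finally, let $R=(S\setminus\{u\})\cup\{v\}$. By (14) and (18),
$$\begin{aligned}2(L(R)-L(S))&=\sum_i\Big[\log\frac{1+G_{i,uu}}{1+G_{i,vv}}-F_i(R)+F_i(S)\Big]\\
&\ge-C\zeta n+\frac{qn}{1+q}\big[(1-C\zeta)y-(1+C\zeta)(1+q)x\big].\end{aligned}$$
Since $q/(1+q)\to\alpha>0$, this is positive for a small fixed $\zeta$. So maximum likelihood fails w.h.p., which completes the proof of Theorem 2. ∎

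## References

1. L. Ramesh, C. R. Murthy and H. Tyagi, *Sample-measurement tradeoff in support recovery under a subgaussian prior*, arXiv:1912.11247.
2. L. Ramesh, C. R. Murthy and H. Tyagi, *Phase transitions for support recovery from Gaussian linear measurements*, ISIT 2021, arXiv:2102.00235.
3. S. Park, N. Y. Yu and H.-N. Lee, *An information-theoretic study for joint sparsity pattern recovery with different sensing matrices*, IEEE Trans. Inf. Theory 63 (2017).
4. G. Tang and A. Nehorai, *Performance analysis for sparse support recovery*, arXiv:0908.0744.
5. C. Butucea, M. Ndaoud, N. Stepanova and A. Tsybakov, *Variable selection with Hamming loss*, arXiv:1512.01832.
6. J. Scarlett and V. Cevher, *Limits on support recovery with probabilistic models: an information-theoretic framework*, IEEE Trans. Inf. Theory 63 (2017), 593–620.
7. J. Chen and J. Scarlett, *Exact thresholds for noisy non-adaptive group testing*, arXiv:2401.04884.
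8. S. Chatterjee, *A simple invariance theorem*, arXiv preprint, 2005.
9. K. Davidson and S. Szarek, *Local operator theory, random matrices and Banach spaces*, Handbook of the Geometry of Banach Spaces I (2001), Theorem II.13.
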